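\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\AnV}{\mathrm{An}\mathcal{V}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\gr}{gr}
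\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Annihilator varieties of distinguished modules]
{An elementary proof of the Gourevitch--Sayag theorem on annihilator
varieties of distinguished modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fh$ be a spherical subalgebra of a complex reductive Lie algebra $\fg$.
Gourevitch and Sayag proved that if a simple $\fg$-module has a non-zero
$\fh$-map to a finite-dimensional $\fh$-module, then the dense orbit in its
annihilator variety meets $\fh^\perp$ in a subvariety of half its dimension.
We give a short proof that uses the Poincar\'e--Birkhoff--Witt theorem, the
Hilbert polynomial, the Bruhat decomposition and the finiteness of the number
of nilpotent orbits. It needs no symplectic geometry and no theory of spherical
varieties: sphericity enters through one computation of leading terms.

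The same argument gives the twisted version of the theorem, without Gabber's
involutivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic question on distinguished representations is which invariants of a
representation obstruct the existence of an invariant functional. Gourevitch
and Sayag \cite{GS}, extending a theorem of Vogan on symmetric subgroups
\cite[Theorem 8.4]{Vog}, found such an obstruction in the annihilator variety.
They applied it to branching problems, Jacquet modules and several mixed
models. The purpose of this note is to prove their theorem by elementary means.

Let $\bfG$ be a connected complex reductive group with Lie algebra $\fg$.
Call a subalgebra $\fh\subset\fg$ \emph{spherical} if its sum with some Borel
subalgebra is $\fg$. For the Lie algebra of an algebraic subgroup $\bfH$, this
says exactly that $\bfH$ has an open orbit on the flag variety. Write
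$\fh^\perp\subset\fg^*$ for the space of functionals that vanish on $\fh$.

The \emph{annihilator variety} $\AnV(V)\subset\fg^*$ of a $\fg$-module $V$ is
the zero set of the symbols of the ideal $\Ann V\subset\cU(\fg)$. The following
theorem is needed to state the results, and we use it for nothing else.

\begin{thm}[\cite{BB,Jos}]
If $V$ is simple, then $\AnV(V)$ is the closure of a single nilpotent coadjoint
orbit $\cO(V)$.
\end{thm}

Here is the main theorem of \cite{GS}.

\begin{introthm}[\S\ref{sec:main}]\label{thm:main}
Let $\fh\subset\fg$ be a spherical subalgebra, $\sigma$ a finite-dimensional
$\fh$-module, and $V$ a simple $\fg$-module with
$\mathrm{H}_0(\fh,V\otimes\sigma)\neq0$. Then $\cO(V)$ meets $\fh^\perp$, and
\[
2\dim\bigl(\cO(V)\cap\fh^\perp\bigr)=\dim\cO(V).
\]
\end{introthm}

We also prove its twisted form, which is Theorem B of \cite{GS}.

\begin{introthm}[\S\ref{sec:twist}]\label{thm:twist}
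Let $\fp=\fl\oplus\fu$ be a Levi decomposition of a parabolic subalgebra of
$\fg$, let $\fs$ be a spherical subalgebra of $\fl$, and put
$\fh=\fs\oplus\fu$. Let $\chi\in\fg^*$ vanish on $\fs$ and on $[\fu,\fu]$, and
let $\sigma$ be a finite-dimensional $\fh$-module on which $\fu$ acts by
$\chi$. If $V$ is a simple $\fg$-module with
$\mathrm{H}_0(\fh,V\otimes\sigma)\neq0$, then $\cO(V)$ meets $\chi+\fh^\perp$,
and
\[
2\dim\bigl(\cO(V)\cap(\chi+\fh^\perp)\bigr)=\dim\cO(V).
\]
\end{introthm}

\subsection{Earlier work}

In \cite{GS}, Theorem \ref{thm:main} is deduced from two substantial results.
The lower bound on the dimension comes from the Gabber--Joseph inequality
\cite[Theorem 9.11]{KL}. The upper bound comes from Li's theorem
\cite[Theorem 3.8]{Li} that $\cO\cap\fh^\perp$ is isotropic in every nilpotent
orbit $\cO$, whose proof passes through the Springer resolution. The upper
bound also follows from \cite[Theorem B]{AG}, combined with the theorem of
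Brion and Vinberg \cite{Bri,Vin} that a spherical subgroup has finitely many
orbits on the flag variety. For Theorem \ref{thm:twist}, the proof in \cite{GS}
relies in addition on Gabber's involutivity theorem \cite{Gab}.

None of these results is assumed here. The main simplification is Proposition
\ref{prop:upper}. For suitable weights on the variables, the leading terms of
the equations of $\fh^\perp$ include the equations of $\fn^\perp$, where $\fn$
is the nilradical of a Borel subalgebra. This reduces the upper bound, twisted
or not, to a count over Bruhat cells. The lower bound is obtained directly from
the given map on $V$, by a count of operators between two finite-dimensional
spaces.

Several ingredients are borrowed. Lemma \ref{lem:lower} is a special case of
the Gabber--Joseph inequality, and we claim no novelty for its method. This is
Joseph's proof of Bernstein's inequality \cite[Theorem 9.4.2]{Cou}; compare
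\cite[Chapter 9]{KL} and \cite[Theorem 3.1]{Bav}. Lemma \ref{lem:Bruhat} and
the idea of its proof are due to Steinberg \cite{St}. Degeneration to a
subgroup containing a maximal unipotent subgroup is a classical tool for
spherical varieties \cite{Bri,Vin}. The closest precedent we know for
Proposition \ref{prop:upper} is \cite[Theorem 2.2]{PY}, where Panyushev and
Yakimova bound the dimension of a linear subspace of $\overline{\cO}$ by
degenerating it into $\fn$. From \cite{GS} we keep the plan of matching two
bounds and discarding the boundary orbits, and the use of the Kazhdan
filtration \cite{GG} in the twisted case.

\subsection{Structure of the paper}

In \S\ref{sec:prel} we recall the textbook facts that we use. Section
\ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. In
\S\ref{sec:twist} we change the filtration in one step of that proof and obtain
Theorem \ref{thm:twist}.

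\section{Preliminaries on Hilbert functions and nilpotent orbits}
\label{sec:prel}

Let $\cU_n$ be the standard filtration of $\cU=\cU(\fg)$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, $\gr\cU$ is the algebra $S=S(\fg)$ of
polynomials on $\fg^*$. The symbols of a right ideal $J\subset\cU$ span an
ideal $\gr J\subset S$. We write $\Zer(K)$ for the zero set of an ideal $K$ of
polynomials, and put $\dim\emptyset=-\infty$. The notation $f(n)\asymp n^d$
means that $f(n)/n^d$ lies between two positive constants for all $n\geq1$.

Let $P$ be a polynomial ring whose variables are given positive integer
weights, and let $P_{\leq n}$ be the span of the monomials of weight at most
$n$. Every proper ideal $K\subset P$ satisfies
\begin{equation}\label{=Hilb}
\dim P_{\leq n}/(K\cap P_{\leq n})\asymp n^{\dim\Zer(K)}.
\end{equation}
When all weights are $1$, this is the theorem on the degree of the Hilbert
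polynomial \cite[Chapter 9, \S3]{CLO}. The general case follows, because the
weight of a monomial lies between its degree and a fixed multiple of its
degree.

Passing to the associated graded space preserves dimension, so \eqref{=Hilb}
has two consequences. First, if $\lt K$ is the ideal spanned by the leading
(that is, top weight) components of the elements of $K$, then
\begin{equation}\label{=lead}
\dim\Zer(\lt K)=\dim\Zer(K).
\end{equation}
Second, every proper right ideal $J\subset\cU$ satisfies
\begin{equation}\label{=PBW}
\dim\cU_n/(J\cap\cU_n)\asymp n^{\dim\Zer(\gr J)}.
\end{equation}

There are finitely many nilpotent orbits in $\fg^*$, and each is stable under
non-zero scalars \cite{CM}. The boundary of a nilpotent orbit is therefore a
finite union of nilpotent orbits of smaller dimension. If $\fb$ is a Borel
subalgebra with nilradical $\fn=[\fb,\fb]$, then every nilpotent element of
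$\fn^\perp$ lies in $\fb^\perp$. Indeed, under an invariant identification
$\fg^*\cong\fg$, this says that the nilpotent elements of $\fb$ lie in $\fn$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the lower bound. For a linear map $\xi$ defined on a
$\fg$-module, let $\xi\cU_n$ denote the finite-dimensional space of maps
$\{\xi\circ u: u\in\cU_n\}$.

\begin{lemma}\label{lem:lower}
Let $\xi$ be a non-zero linear map from a simple $\fg$-module $V$ to a vector
space. If $\dim\xi\cU_n=O(n^d)$, then $\dim\AnV(V)\leq2d$.
\end{lemma}

\begin{proof}
The $\ad$-nilpotent elements of $\fg$ span an ideal that contains the center
and the root vectors. Hence $\fg$ has a basis $x_1,\dots,x_r$ of such elements.
By the Leibniz rule, $(\ad x_i)^k$ kills $\cU_n$ for $k>rn$. Put $c=r^2$.

Let $a\in\cU_n$, and let $E\subset\cU_n$ be the submodule generated by $a$
under the adjoint action. By PBW, $E$ is spanned by the elements
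$(\ad x_1)^{k_1}\cdots(\ad x_r)^{k_r}a$ with all $k_i\leq rn$. Expanding the
commutators gives $E\subset\cU_{cn}\,a\,\cU$.

Suppose that $\xi\cU_{cn}\,a=0$. Then $\xi$ vanishes on $EV$, which is a
submodule of $V$ because $[\fg,E]\subset E$. As $V$ is simple and $\xi\neq0$,
we get $EV=0$, so $a\in\Ann V$. Thus composition on the right defines an
injection
\[
\cU_n/(\Ann V\cap\cU_n)\hookrightarrow
\Hom_\C\bigl(\xi\cU_{cn},\,\xi\cU_{cn+n}\bigr).
\]
The target has dimension $O(n^{2d})$, and \eqref{=PBW} finishes the proof.
\end{proof}

We prove the upper bound first for a Borel subgroup $\bfB$, with Lie algebra
$\fb$.

\begin{lemma}\label{lem:Bruhat}
Every coadjoint orbit $\cO$ satisfies $2\dim(\cO\cap\fb^\perp)\leq\dim\cO$.
\end{lemma}

\begin{proof}
Assume that $Y=\cO\cap\fb^\perp$ is non-empty, and let
\[
\Gamma=\{(g,\eta)\in\bfG\times Y: g\eta\in Y\}.
\]
The map $(g,\eta)\mapsto(\eta,g\eta)$ sends $\Gamma$ onto $Y\times Y$, and its
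fibers are cosets of stabilizers of points of $\cO$. Hence
$\dim\Gamma=2\dim Y+\dim\bfG-\dim\cO$.

On the other hand, the fiber of $\Gamma$ over $g\in\bfG$ lies in the space
$(\fb+\Ad(g^{-1})\fb)^\perp$, whose dimension is $\dim\bfG-\dim\bfB g\bfB$.
There are finitely many double cosets $\bfB g\bfB$, so
$\dim\Gamma\leq\dim\bfG$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\fh\subset\fg$ be a spherical subalgebra and let $\chi\in\fg^*$. Then
every nilpotent orbit $\cO$ satisfies
\[
2\dim\bigl(\overline{\cO}\cap(\chi+\fh^\perp)\bigr)\leq\dim\cO.
\]
\end{prop}

\begin{proof}
Choose opposite Borel subalgebras $\fb$ and $\fb^-$ with $\fh+\fb^-=\fg$, and
let $\bfT$ be the corresponding maximal torus. Grade $\fg=\bigoplus_j\fg_j$ by
the heights of roots, so that $\fb^-=\fg_{\leq0}$ and the nilradical of $\fb$
is $\fn=\fg_{>0}$. Give the variables in $\fg_j$ the weight $m+j$, where $m$ is
so large that all weights are positive.

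Let $K\subset S$ be the ideal of $\overline{\cO}\cap(\chi+\fh^\perp)$; we may
assume that this set is non-empty. The ideal of $\overline{\cO}$ is homogeneous
for our weights, since $\overline{\cO}$ is stable under $\bfT$ and under
scalars. So it is contained in $\lt K$. Next, for $0\neq x\in\fg_j$ with $j>0$,
choose $y\in\fb^-$ with $x+y\in\fh$. The polynomial $x+y-\chi(x+y)$ lies in
$K$, and its leading component is $x$. So $\fn\subset\lt K$, and therefore
\[
\Zer(\lt K)\subset\overline{\cO}\cap\fn^\perp=\overline{\cO}\cap\fb^\perp.
\]
By Lemma \ref{lem:Bruhat}, applied to the finitely many orbits in
$\overline{\cO}$, the last set has dimension at most $\frac12\dim\cO$. Now use
\eqref{=lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\cO=\cO(V)$ and $Z=\overline{\cO}\cap\fh^\perp$. The dual of
$\mathrm{H}_0(\fh,V\otimes\sigma)$ is $\Hom_\fh(V,\sigma^*)$, so there is a
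non-zero $\fh$-map $\xi\colon V\to\sigma^*$. The set
\[
J=\{u\in\cU:\xi\circ u=0\}
\]
is a proper right ideal containing $\Ann V$, and
$\xi\cU_n\cong\cU_n/(J\cap\cU_n)$. If $x\in\fh$ has characteristic polynomial
$p_x$ on $\sigma^*$, then $p_x(x)\in J$ by the Cayley--Hamilton theorem, so
$x^{\dim\sigma}\in\gr J$. Hence $\Zer(\gr J)\subset Z$. By \eqref{=PBW} we have
$\dim\xi\cU_n=O(n^{\dim Z})$, and Lemma \ref{lem:lower} gives
$\dim\cO\leq2\dim Z$.

Proposition \ref{prop:upper} gives the opposite inequality. Applied to the
orbits in $\overline{\cO}\setminus\cO$, it also shows that
$2\dim(Z\setminus\cO)<\dim\cO$. Thus $Z\cap\cO$ is non-empty and has dimension
$\frac12\dim\cO$.
\end{proof}

\section{Proof of Theorem \ref{thm:twist}}\label{sec:twist}

Choose a non-zero $\fh$-map $\xi\colon V\to\sigma^*$, and define $\cO$, $J$ and
$p_x$ as above. The algebra $\fu$ acts on $\sigma^*$ by $\psi=-\chi$. Put
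$Z=\overline{\cO}\cap(\psi+\fh^\perp)$. The only new step is the following
lemma.

\begin{lemma}\label{lem:twist}
The set $Z$ is non-empty, and $\dim\xi\cU_n=O(n^{\dim Z})$.
\end{lemma}

\begin{proof}
Choose a Cartan subalgebra of $\fl$ and a system of simple roots for which
$\fp$ is standard. Let $h$ be an element of this Cartan subalgebra on which the
simple roots of $\fl$ take the value $0$ and the other simple roots take the
value $1$. Write $\fg(i)$ and $\cU_j(i)$ for the $i$-eigenspaces of $\ad h$ in
$\fg$ and $\cU_j$. Then $\fl=\fg(0)$ and $\fu=\bigoplus_{i>0}\fg(i)$. The sum
of $\fl$ and the subalgebra generated by $\fg(1)$ is a subalgebra containing
all simple root vectors. Hence $\fg(1)$ generates $\fu$, and $\psi$ vanishes on
$\fg(i)$ for $i\geq2$.

Give $\fg(i)$ the weight $1-i$, and consider the Kazhdan filtration
\[
F_k=\sum_{j-i\leq k}\cU_j(i),\qquad k\in\mathbb{Z}.
\]
Fix a basis of $\fg$ consisting of eigenvectors of $\ad h$, ordered by
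increasing weight. By PBW, the ordered monomials of weight at most $k$ form a
basis of $F_k$, and $\gr^F\cU$ is the algebra $S$, graded by weight. A monomial
of negative weight begins with an element of some $\fg(i)$ with $i\geq2$, and
such elements lie in $J$. Thus $F_{-1}\subset J$. Writing $K=\gr^FJ$, a graded
ideal of $S$, we obtain
\begin{equation}\label{=Kaz}
\dim F_k/(J\cap F_k)=\sum_{l=0}^k\dim(S/K)_l.
\end{equation}
In particular $K\neq S$, because $1\notin J$.

The symbol of an element of $\cU_j(i)$ in $\cU_j/\cU_{j-1}$ is the same
polynomial as its symbol in $F_{j-i}/F_{j-i-1}$: both are given by the terms of
length $j$ in its PBW expansion. Since $\Ann V\cap\cU_j$ is stable under
$\ad h$, it follows that $K\supset\gr\Ann V$. Applying the same observation to
$p_x(x)$, we get $x^{\dim\sigma}\in K$ for $x\in\fs$. Finally, for $x\in\fg(i)$
with $i>0$, the element $x-\psi(x)$ of $J$ is homogeneous of weight $1-i$, so
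the polynomial $x-\psi(x)$ lies in $K$. As $\psi|_\fs=0$, these three facts
give $\emptyset\neq\Zer(K)\subset Z$.

The elements of $\fu$ are constants in $S/K$. So $S/K$ is a graded quotient of
the polynomial ring on $\bigoplus_{i\leq0}\fg(i)$, whose variables have
positive weights. By \eqref{=Hilb}, the sum in \eqref{=Kaz} is
$O(k^{\dim Z})$. The lemma follows, since $\cU_n\subset F_{wn}$, where $w$ is
the largest weight in $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Lemmas \ref{lem:twist} and \ref{lem:lower} give $\dim\cO\leq2\dim Z$. Let
$\fb_\fl$ be a Borel subalgebra of $\fl$ with $\fs+\fb_\fl=\fl$. Then
$\fb_\fl\oplus\bigoplus_{i<0}\fg(i)$ is a Borel subalgebra of $\fg$, and its
sum with $\fh$ is $\fg$. So $\fh$ is spherical, and Proposition
\ref{prop:upper} gives $2\dim Z\leq\dim\cO$ and
$2\dim(Z\setminus\cO)<\dim\cO$. Hence $\cO\cap(\psi+\fh^\perp)$ is non-empty
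and has dimension $\frac12\dim\cO$. Multiplication by $-1$ maps this set
isomorphically onto $\cO\cap(\chi+\fh^\perp)$.
\end{proof}

\end{document}
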